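\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\Cliff{\mathrm{Cliff}}
\def\rk{\mathrm{rk}}

\begin{document}
\title[Higher rank Clifford indices]{Higher rank Clifford indices and the Castelnuovo--Severi inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mercat's conjecture, in all ranks, for every curve of gonality $k$ and genus $g\geq (k-1)^2$ having a minimal pencil that is not composite. For composite pencils in the same range, we reduce the conjecture to bundles pulled back from a curve of genus less than $(\frac{k}{2}-1)^2$. Next we establish a Castelnuovo inequality for semistable bundles that does not involve the rank. It implies that all higher Clifford indices of a curve $C$ of genus $g\geq 42$ with simple Jacobian are at least $\min\{\Cliff(C), \sqrt g-1\}$. Lastly, we prove the conjecture in rank $2$ for the general curve of any given genus and gonality.
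\end{abstract}

\maketitle

\section{Introduction}

The number of sections of a special line bundle on a smooth complex projective curve $C$ of genus $g\geq 4$ is controlled by one integer, the Clifford index $\Cliff(C)$. A basic problem of higher rank Brill--Noether theory is to decide when the same integer also controls semistable vector bundles. For a bundle $E$ of rank $n$ and degree $d$ we write
$$\mu(E):=\frac dn,\qquad \lambda(E):=\frac{h^0(C,E)}{n},\qquad \gamma(E):=\mu(E)-2\lambda(E)+2.$$
Following Lange and Newstead \cite{LN1}, we set
$$\Cliff_n(C):=\min\bigl\{\gamma(E): E \mbox{ semistable of rank } n,\ \ \mu(E)\leq g-1,\ \ \lambda(E)\geq 2\bigr\}.$$
Direct sums of line bundles show that $\Cliff_n(C)\leq \Cliff(C)$. Given an integer $k\geq 2$, consider the following two inequalities for a semistable bundle $E$ on $C$:
$$
\begin{array}{lll}
(A_k): & \displaystyle \lambda(E)\leq 1+\frac{\mu(E)-1}{k-1} & \mbox{ if }\ 1\leq \mu(E)\leq k,\\[10pt]
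(B_k): & \gamma(E)\geq k-2 & \mbox{ if }\ k\leq \mu(E)\leq 2g-2-k.
\end{array}
$$
Mercat \cite{Me2} conjectured that both hold with $k=\Cliff(C)+2$, see \cite{LN1} Conjecture 3.1. They imply the statements
$$(M_n):\quad \Cliff_n(C)=\Cliff(C).$$

The equalities $(M_n)$ are known for all $n$ when $\Cliff(C)\leq 2$, by \cite{BGN}, \cite{R} and \cite{Me2}, and for smooth plane curves, by Feyzbakhsh and Li \cite{FL}. In rank $2$, the conjecture holds for general $k$-gonal curves of genus $g>4k-4$ \cite{LN1}, and for general curves by a theorem of Bakker and Farkas \cite{BF}. In the opposite direction, $(M_3)$ fails for general curves of genus $9$ and $11$ \cite{LMN}, and Farkas and Ortega \cite{FO} found that sections of $K3$ surfaces are a systematic source of counterexamples in ranks $2$ and $3$. In Section 4 of \cite{FO} they raise the question of how large the genus of a counterexample of gonality $k$ can be, and they construct examples in rank $2$ whose genus is quadratic in $k$.

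Our main result says that, apart from coverings, no counterexample of any rank lies beyond the quadratic range. We call a map $\pi:C\rightarrow \PP^1$ \emph{composite} if it is a composition of two maps of degree at least $2$.

\begin{theorem}\label{main}
Let $C$ be a curve of gonality $k$ and genus $g\geq \max\{4,(k-1)^2\}$, and let $\pi:C\rightarrow \PP^1$ be a map of degree $k$ which is not composite. Then $(A_k)$ and $(B_k)$ hold for all semistable bundles on $C$, and
$$\Cliff_n(C)=\Cliff(C)=k-2\quad \mbox{ for all } n\geq 1.$$
If $k\geq 3$ and $g>(k-1)^2$, then $\pi^*\OO_{\PP^1}(1)^{\oplus n}$ is the only bundle computing $\Cliff_n(C)$.
\end{theorem}

The curve is not assumed to be general. The hypothesis on $\pi$ is automatic if $k$ is prime, if $\pi$ is simply branched, or if the Jacobian of $C$ is simple. For $n=2$ and general $k$-gonal curves of large genus, the uniqueness statement is due to Lange and Newstead \cite{LN2}. Theorem \ref{main} becomes false if $(k-1)^2$ is replaced by $k^2/12$. Without the hypothesis on $\pi$, it is false for any genus bound, because counterexamples can be pulled back to coverings (see Remarks \ref{quadratic} and \ref{covers}). We show that this is the only additional way in which it can fail.

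\begin{theorem}\label{descent}
Let $C$ be any curve of gonality $k$ and genus $g\geq \max\{4,(k-1)^2\}$. Every map $\pi:C\rightarrow \PP^1$ of degree $k$ factors through a covering $f:C\rightarrow B$ of some degree $e\geq 2$, for which one of the following holds.
\begin{enumerate}
\item[(i)] $B=\PP^1$, and all semistable bundles on $C$ satisfy $(A_k)$ and $(B_k)$.
\item[(ii)] $1\leq g(B)<(\frac ke-1)^2$. In this case all semistable bundles on $C$ satisfy $(A_k)$ and $(B_k)$ if and only if $f^*F$ satisfies $(A_k)$ for every semistable bundle $F$ on $B$.
\end{enumerate}
\end{theorem}

Thus, for a fixed gonality, the curves violating Mercat's conjecture in some rank are coverings, possibly of degree one, of curves in a bounded family.

\vskip 4pt
When the genus is less than $(k-1)^2$, one can still ask by how much $(M_n)$ can fail. Here we use a bound of Castelnuovo type that depends only on $\mu(E)$ and $\lambda(E)$.

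\begin{theorem}\label{castelnuovo}
Let $E$ be a semistable bundle of slope $\mu$ on a curve $C$ with $\lambda(E)>1$, and set $\sigma:=\mu/(\lambda(E)-1)$. Then there is a covering $C\rightarrow B$ of degree $e$ such that
$$1\leq e\leq \min\{\mu,\sigma\}\quad \mbox{ and }\quad g(B)\leq \Bigl(\frac{\mu}{e}-1\Bigr)\Bigl(\frac{\sigma}{e}-1\Bigr).$$
\end{theorem}

For the hyperplane bundle of a smooth plane curve, equality holds with $e=1$.

\begin{theorem}\label{sqrt}
Let $C$ be a curve of genus $g\geq 42$. If $\Cliff_n(C)<\min\{\Cliff(C),\sqrt g-1\}$, then $C$ covers a curve of genus $h$ with $1\leq h\leq \frac14\Cliff_n(C)^2$. In particular, if the Jacobian of $C$ is simple, then
$$\Cliff_n(C)\geq \min\bigl\{\Cliff(C),\ \sqrt g-1\bigr\}\quad \mbox{ for all } n\geq 1.$$
\end{theorem}

The term $\sqrt g-1$ is optimal up to a factor of $2$. Indeed, by \cite{FL}, a curve of genus $g=n^2$ generating the Picard group of a $K3$ surface has $\Cliff_n(C)=2\sqrt g-2-\frac 2n$.

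\vskip 4pt
Finally we return to rank $2$. The counterexamples to $(M_2)$ in \cite{FO} lie on $K3$ surfaces of Picard number $2$. We show that counterexamples never fill out a gonality stratum $\cM^1_{g,k}$.

\begin{theorem}\label{ranktwo}
For all $g\geq 4$ and $2\leq k\leq \lfloor\frac{g+3}{2}\rfloor$, the general $k$-gonal curve of genus $g$ satisfies $(M_2)$.
\end{theorem}

This closes the gap between the results of \cite{LN1} and \cite{BF}. Our methods do not decide $(M_n)$ for a general point of $\cM_g$ when $n\geq 3$, and we do not determine the best coefficient of $k^2$ in Theorem \ref{main}.

\vskip 4pt
The first four theorems rest on one observation. A kernel bundle gives a homomorphism between pull-backs by the two projections of $C\times C$, and this homomorphism vanishes along the diagonal. On a correspondence with many fixed points, semistability forces it to vanish identically, and a subbundle of the kernel then descends to a quotient of $C$. Only slopes enter this argument, which is why the rank plays no role. It is related to the use of fibre products by Biswas and Parameswaran \cite{BP} in the study of direct images under ramified coverings. It is also related to the work of Fulger and Murayama \cite{FM}, who obtain nef classes on $C\times C$ from semistable kernel bundles of line bundles. For Theorem \ref{ranktwo} we apply Lazarsfeld's method \cite{L} to the nodal curves on $K3$ surfaces constructed by Ciliberto and Knutsen \cite{CK}. The idea of reaching general $k$-gonal curves through such nodal curves is due to Voisin \cite{V}.

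\section{Direct images and correspondences with many fixed points}

Curves are smooth, connected and projective over $\mathbb C$, unless stated otherwise. The gonality of $\PP^1$ is $1$, and we write $x^+:=\max\{x,0\}$. We use freely that $\gamma(K_C\otimes E^{\vee})=\gamma(E)$, and that pull-back by a finite map preserves semistability and Harder--Narasimhan filtrations, see \cite{HL} Lemma 3.2.2. We also need two known bounds for a semistable bundle $E$ of slope $\mu$ on a curve of genus $g\geq 2$:
\begin{equation}\label{clifford}
\lambda(E)\leq 1+\frac{\mu}{2}\quad \mbox{ if } 0\leq \mu\leq 2g,
\end{equation}
\begin{equation}\label{small}
\lambda(E)\leq 1+\frac{\mu-1}{g}\quad \mbox{ if } 0<\mu<2.
\end{equation}
The first is \cite{BGN} Theorem 2.1 for $\mu\leq 2g-2$, and Riemann--Roch otherwise. The second is proved in \cite{BGN} for $\mu\leq 1$ and in \cite{Me1} for $\mu>1$. On any curve, a semistable bundle of slope $0$ has $\lambda\leq 1$.

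\begin{lemma}\label{concave}
Let $|A|$ be a base point free pencil on $C$ and let $E$ be a vector bundle. For all $i,j\geq 0$ we have
$$\gamma(E)\geq \min\bigl\{\gamma(E\otimes A^{-i}),\ \gamma(K_C\otimes E^{\vee}\otimes A^{-j})\bigr\}.$$
\end{lemma}
\begin{proof}
The exact sequences $0\rightarrow E\otimes A^{m-1}\rightarrow (E\otimes A^m)^{\oplus 2}\rightarrow E\otimes A^{m+1}\rightarrow 0$ show that $h^0(C,E\otimes A^m)$ is a convex function of $m\in\mathbb Z$. Hence $\gamma(E\otimes A^m)$ is concave. The two terms on the right are its values at $m=-i$ and $m=j$.
\end{proof}

\begin{lemma}\label{hecke}
Let $F$ be a semistable bundle on a curve and let $m\leq \mu(F)$ be an integer. Then $F$ contains a semistable subsheaf of the same rank and of slope $m$.
\end{lemma}
\begin{proof}
Among the subsheaves $F'\subset F$ of full rank with $\mu_{\min}(F')\geq m$, choose one of least degree. Suppose that $\mu(F')>m$. Let $F_+\neq 0$ be the term of the Harder--Narasimhan filtration of $F'$ made up of the factors of slope greater than $m$. Pick a point $y$ and a linear form on the fibre $F'_y$ which is non-zero on $(F_+)_y$. Let $F''\subset F'$ be the corresponding elementary transformation.

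Every quotient bundle of $F''$ has the form $F''/(N\cap F'')$ for a subbundle $N\subset F'$. Its degree is $\deg(F'/N)-1$ if the form vanishes on $N_y$, and $\deg(F'/N)$ otherwise. In the first case $F_+\not\subset N$. A quotient of $F'$ of slope $m$ is semistable and receives no non-zero map from $F_+$, so $\deg(F'/N)\geq m\cdot\rk(F'/N)+1$ in this case. Hence $\mu_{\min}(F'')\geq m$, which contradicts the choice of $F'$. Thus $\mu(F')=\mu_{\min}(F')=m$.
\end{proof}

Let $p_1,p_2:C\times C\rightarrow C$ be the projections and let $\Delta$ be the diagonal. For a covering $\varphi:C\rightarrow B$ of degree $e\geq 2$, the fibre product $C\times_BC=(\varphi\times\varphi)^*\Delta_B$ is a reduced divisor, with irreducible components $\Delta,\Gamma_1,\ldots,\Gamma_s$. Since $\varphi p_1=\varphi p_2$ on $\Gamma_i$, the two projections of $\Gamma_i$ have the same degree, which we denote by $d(\Gamma_i)$. Intersecting with a fibre and with $\Delta$, we find
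\begin{equation}\label{sums}
\sum_i d(\Gamma_i)=e-1\quad\mbox{ and }\quad \sum_i \Gamma_i\cdot \Delta=2g(C)-2-e\bigl(2g(B)-2\bigr).
\end{equation}

Now let $C$ be a curve of genus $g$ and gonality $k\geq 2$, and let $\pi:C\rightarrow \PP^1$ have degree $k$. Among the components $\Gamma\neq \Delta$ of $C\times_{\PP^1}C$, we fix one for which
$$t:=\frac{\Gamma\cdot \Delta}{d(\Gamma)}$$
is maximal. By (\ref{sums}),
\begin{equation}\label{tbound}
t\geq \frac{2g+2k-2}{k-1}=2k+\frac{2\bigl(g-(k-1)^2\bigr)}{k-1}.
\end{equation}
The rational functions $h$ on $C$ such that $p_1^*h=p_2^*h$ on $\Gamma$ form a subfield of $\mathbb C(C)$ containing $\mathbb C(\PP^1)$. It is a proper subfield, because $\Gamma\neq \Delta$. It therefore defines a covering
$$\varphi:C\rightarrow B$$
of degree $e\geq 2$ through which $\pi$ factors, and $\Gamma\subset C\times_BC$. We call $\varphi$ the \emph{quotient by $\Gamma$}. By the minimality of $k$, the gonality of $B$ equals $k/e$.

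\begin{proposition}\label{kernel}
Let $\varphi:C\rightarrow B$ be the quotient by $\Gamma$, and let $E$ be a semistable bundle of slope $\mu$ on $C$. Then the kernel $N$ of the natural surjection $\varphi^*\varphi_*E\rightarrow E$ satisfies $\mu_{\max}(N)\leq \mu-t$.
\end{proposition}
\begin{proof}
Let $S\subset N$ be the first term of the Harder--Narasimhan filtration, and suppose that $\mu(S)>\mu-t$. We work on the normalization $\widetilde\Gamma$ of $\Gamma$, and keep the notation $p_1,p_2$ for its maps to $C$. Put $W:=(\varphi p_1)^*\varphi_*E=(\varphi p_2)^*\varphi_*E$. The composition
$$p_1^*S\longrightarrow W\longrightarrow p_2^*E$$
is pulled back from a homomorphism on $C\times_BC$ whose restriction to $\Delta$ is zero. So it factors through $p_2^*E(-\Delta|_{\widetilde \Gamma})$. This bundle is semistable of slope $d(\Gamma)(\mu-t)$, while $p_1^*S$ is semistable of the larger slope $d(\Gamma)\mu(S)$. Therefore the composition is zero, that is, $p_1^*S\subset p_2^*N$.

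The first term of the Harder--Narasimhan filtration of $p_2^*N$ is $p_2^*S$. It has the same rank and slope as $p_1^*S$, so $p_1^*S=p_2^*S$ inside $W$. Trivialize $\varphi_*E$ at the generic point of $B$. The ratios $h\in \mathbb C(C)$ of the Pl\"ucker coordinates of $S\subset \varphi^*\varphi_*E$ then satisfy $p_1^*h=p_2^*h$ on $\Gamma$, hence they belong to $\mathbb C(B)$. It follows that $S=\varphi^*U$ for a non-zero subbundle $U\subset \varphi_*E$. The map $\varphi^*U\rightarrow E$ is adjoint to this inclusion, so it is non-zero. This contradicts $S\subset N$.
\end{proof}

\begin{corollary}\label{polygon}
In the situation of Proposition \ref{kernel}, set $n:=\rk(E)$. Every subsheaf $U\subset \varphi_*E$ of rank $un$, where $u\in \mathbb Q$, satisfies
$$\frac{\deg(U)}{n}\leq \frac{u\mu-t(u-1)^+}{e}.$$
In particular $\mu_{\max}(\varphi_*E)\leq \mu/e$.
\end{corollary}
\begin{proof}
The kernel of $\varphi^*U\rightarrow E$ is a subsheaf of $N$ of some rank $m\geq (u-1)^+n$, and the image is a subsheaf of $E$. Thus $e\deg(U)\leq m(\mu-t)+(un-m)\mu=un\mu-mt$.
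\end{proof}

\section{Mercat's conjecture for curves of large genus}

In this section we prove Theorems \ref{main} and \ref{descent}. We fix a convex function $\psi:[0,1]\rightarrow \mathbb R$ such that
\begin{equation}\label{psi}
\frac{2}{2-x}\leq \psi(x)\leq 1+x.
\end{equation}
In particular $\psi(0)=1$ and $\psi(1)=2$. We say that a curve of gonality $\ell$ is \emph{$\psi$-bounded} if every semistable bundle $F$ on it with $0\leq \mu(F)\leq \ell$ satisfies $\lambda(F)\leq \psi(\mu(F)/\ell)$. Semistable bundles on $\PP^1$ have the form $\OO_{\PP^1}(m)^{\oplus r}$, so $\PP^1$ is $\psi$-bounded.

\begin{proposition}\label{step}
Let $C$ be a curve of gonality $k\geq 2$ and genus $g\geq (k-1)^2$, and let $\varphi:C\rightarrow B$ be the quotient by $\Gamma$. If $B$ is $\psi$-bounded, then $C$ is $\psi$-bounded and all semistable bundles on $C$ satisfy $(B_k)$.
\end{proposition}
\begin{proof}
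We have $t\geq 2k$ by (\ref{tbound}). Let $\ell:=k/e$ be the gonality of $B$, and let $E$ be a semistable bundle on $C$ of rank $n$ and slope $\mu>0$. Let $U\subset \varphi_*E$ be the term of the Harder--Narasimhan filtration made up of the factors of non-negative slope. Write $\rk(U)=un$, so that $0\leq u\leq e$. Then $h^0(C,E)=h^0(B,U)$, and the factors of $U$ have slopes in $[0,\mu/e]$.

Call a number $a\geq 0$ \emph{admissible} if $\lambda(F)\leq 1+a\mu(F)$ for all semistable bundles $F$ on $B$ with slope in $[0,\mu/e]$. For admissible $a$ we have $h^0(B,U)\leq \rk(U)+a\deg(U)$, and Corollary \ref{polygon} gives
\begin{equation}\label{basic}
\lambda(E)\leq f_a(u):=u+\frac ae\Bigl(u\mu-t(u-1)^+\Bigr).
\end{equation}
The function $f_a$ increases on $[0,1]$ to the value $f_a(1)=1+a\mu/e$. On $[1,\infty)$ it is affine, with slope $1-a(t-\mu)/e$.

\vskip 4pt
\noindent\emph{Step 1: $C$ is $\psi$-bounded.} Let $\mu\leq k$ and put $x:=\mu/k$. By the convexity of $\psi$, the number $a:=e(\psi(x)-1)/\mu$ is admissible. Since $\deg(U)\geq 0$, Corollary \ref{polygon} shows that $u\leq u_0:=t/(t-\mu)$. Therefore
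$$\lambda(E)\leq \max\{f_a(1),f_a(u_0)\}=\max\{\psi(x),u_0\}.$$
As $u_0\leq 2k/(2k-\mu)=2/(2-x)\leq \psi(x)$, the claim follows.

\vskip 4pt
It remains to prove $(B_k)$, which is the inequality $\lambda(E)\leq 2+\frac12(\mu-k)$.

\vskip 4pt
\noindent\emph{Step 2: the case $B=\PP^1$.} Here $e=k$ and $a=1$ is admissible. Let $k\leq \mu\leq 2g-2-k$. By duality, $\varphi_*(K_C\otimes E^{\vee})=(\varphi_*E)^{\vee}\otimes \OO_{\PP^1}(-2)$. The summands of non-negative degree of this bundle correspond to the summands of degree at most $-2$ of $\varphi_*E$. So the numbers $u$ attached to $E$ and to $K_C\otimes E^{\vee}$ add up to at most $k$. Since $(B_k)$ is invariant under Serre duality, we may assume that $u\leq k/2$. Using $t\geq 2k$ and $\mu\geq k$, we obtain
\begin{equation}\label{rational}
\lambda(E)\leq f_1(u)\leq 1+\frac{\mu}{k}+(u-1)^+\,\frac{\mu-k}{k}\leq 2+\frac{\mu-k}{2}.
\end{equation}

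\vskip 4pt
\noindent\emph{Step 3: the case $g(B)\geq 1$.} Now $\ell\geq 2$. By Lemma \ref{concave}, applied to $A:=\pi^*\OO_{\PP^1}(1)$, it suffices to prove that $\lambda(E)\leq 2+\tau/2$ whenever $\mu=k+\tau$ with $0\leq \tau\leq k$.

A semistable bundle of slope $\ell$ on $B$ has $\lambda\leq 2$. By Lemma \ref{hecke}, one of slope $\nu\geq \ell$ has $\lambda\leq 2+\nu-\ell$. Together with (\ref{psi}), this shows that every semistable bundle $F$ of slope $\nu\geq 0$ on $B$ satisfies
$$\lambda(F)\leq \max\Bigl\{1+\frac{\nu}{\ell},\ 2+\nu-\ell\Bigr\}.$$
The right hand side is convex in $\nu$. It equals $1$ at $\nu=0$ and $2+\tau/e$ at $\nu=\mu/e$. Hence $a:=(e+\tau)/(k+\tau)$ is admissible, and $f_a(1)=2+\tau/e\leq 2+\tau/2$. We are done if $f_a$ is non-increasing on $[1,\infty)$, that is, if
\begin{equation}\label{decreasing}
(e+\tau)(t-k-\tau)-e(k+\tau)\geq 0.
\end{equation}
Since $t\geq 2k$, the left hand side is at least $\tau(k-2e-\tau)$. This settles the range $\tau\leq k-2e$.

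If $g(B)=1$, then $k=2e$ and $2g-2\geq 2k(k-2)=4k(e-1)$. The components of $C\times_BC$ are among those of $C\times_{\PP^1}C$, so (\ref{sums}) and the maximality of $t$ give $t\geq 4k$. Then $t-k-\tau\geq 2k\geq k+\tau$, and (\ref{decreasing}) holds for all $\tau\leq k$.

We are left with $g(B)\geq 2$ and $\tau>k-2e$. In this case $\mu/e\leq 2\ell\leq 2g(B)$, so $a=\frac12$ is admissible by (\ref{clifford}). From (\ref{basic}) and $t\geq 2k$ we get
$$\lambda(E)\leq 1+\frac{k+\tau}{2e}+(u-1)^+\Bigl(1-\frac{k-\tau}{2e}\Bigr).$$
The last factor is positive and $u\leq e$. Hence
$$\lambda(E)\leq e+\ell+\frac{\tau-k}{2}=2+\frac{\tau}{2}-\frac{(e-2)(\ell-2)}{2}\leq 2+\frac{\tau}{2},$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
We construct a tower $C=C_0\rightarrow C_1\rightarrow\cdots\rightarrow C_s=B$ of curves over $\PP^1$. The degree $k_i$ of $C_i\rightarrow \PP^1$ is necessarily the gonality of $C_i$. As long as $k_i\geq 2$ and $g(C_i)\geq (k_i-1)^2$, we let $C_{i+1}$ be the quotient of $C_i$ defined in Section 2. The process makes at least one step, and it terminates because the degrees $k_i$ decrease. Let $f:C\rightarrow B$ be the resulting map and $e$ its degree. Then either $B=\PP^1$, or $1\leq g(B)<(k/e-1)^2$.

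Consider the function
$$\psi(x):=\max\Bigl\{\frac{2}{2-x},\ 1+\frac{kx-1}{k-1}\Bigr\}.$$
It is convex with $\psi(0)=1$ and $\psi(1)=2$, so it satisfies (\ref{psi}). Assume that $B=\PP^1$, or that $f^*F$ satisfies $(A_k)$ for every semistable bundle $F$ on $B$. Then $B$ is $\psi$-bounded. Indeed, in the second case we have $\lambda(F)\leq \lambda(f^*F)$, and when $\mu(f^*F)<1$ we have $\lambda(f^*F)\leq 1$ by (\ref{small}).

Applying Proposition \ref{step} to each step of the tower, we conclude that $C$ is $\psi$-bounded and that $(B_k)$ holds on $C$. The inequality
$$\frac{2k}{2k-\mu}\leq 1+\frac{\mu-1}{k-1}$$
is equivalent to $(\mu-2)(k-\mu)\geq 0$ for $\mu\leq k$. So $\psi$-boundedness gives $(A_k)$ for $2\leq \mu\leq k$. For $1\leq \mu<2$, the inequality $(A_k)$ follows from (\ref{small}), since $g\geq k-1$. The converse implication in (ii) holds because $f^*F$ is semistable.
\end{proof}

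\begin{proof}[Proof of Theorem \ref{main}]
Since $\pi$ is not composite, the quotient by $\Gamma$ is $\pi$ itself, and we are in case (i) of Theorem \ref{descent}. Let $E$ be semistable of rank $n$ with $\lambda(E)\geq 2$ and $\mu(E)\leq g-1$. By $(A_k)$ and (\ref{small}) we have $\mu(E)\geq k$, and then $(B_k)$ gives $\gamma(E)\geq k-2$. Put $A:=\pi^*\OO_{\PP^1}(1)$. Since $g\geq 4$ we have $k\leq g-1$, so $A^{\oplus n}$ contributes to $\Cliff_n(C)$. Thus $\Cliff_n(C)=k-2$ for all $n$.

Assume now that $k\geq 3$ and $g>(k-1)^2$, so that $t>2k$ by (\ref{tbound}). Let $E$ compute $\Cliff_n(C)$. Choose $E'\in\{E,K_C\otimes E^{\vee}\}$ with $u\leq k/2$, as in Step 2 above. Then equality holds throughout (\ref{rational}) for $E'$. The second inequality there is strict for $u<1$, and also for $u>1$ because $t>2k$. So $u=1$. As $k\geq 3$, equality in the third inequality forces $\mu(E')=k$, and hence $\lambda(E')=2$.

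The subbundle $U\subset \pi_*E'$ therefore has rank $n$ and degree $n$. If $m$ is the rank of the kernel of $\pi^*U\rightarrow E'$, the proof of Corollary \ref{polygon} gives $nk\leq nk-mt$, so $m=0$. Comparing degrees, we find $\pi^*U\cong E'$. Then $U$ is semistable, so $U=\OO_{\PP^1}(1)^{\oplus n}$ and $E'=A^{\oplus n}$. Finally, $k<g-1\leq \mu(K_C\otimes E^{\vee})$ shows that $E'=E$.
\end{proof}

\begin{remark}\label{quadratic}
The genus bound in Theorem \ref{main} must be quadratic in $k$, as a variant of the examples in \cite{FO} Section 4 shows. Let $Z\subset \PP^4$ be a $K3$ surface of degree $6$ with $\mathrm{Pic}(Z)=\mathbb Z\cdot H$, lying on a smooth quadric $Q$. Let $Y\in |aH|$ be a very general curve, where $a\geq 3$. Then $g(Y)=3a^2+1$, and $\Cliff(Y)=6a-8$ by \cite{GL}. So the gonality $\ell$ of $Y$ satisfies $6a-6\leq \ell\leq 6a$, and $g(Y)>\ell^2/12$. The Jacobian of $Y$ is simple \cite{CG}, hence no minimal pencil on $Y$ is composite.

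View $Q$ as the variety of Lagrangian planes in $\mathbb C^4$, and let $F$ be the restriction to $Y$ of the universal quotient bundle. It is globally generated, of rank $2$ and slope $3a$. The Lagrangian planes containing a given non-zero vector form a line in $Q$, and so do those contained in a given hyperplane. Therefore $h^0(Y,F)\geq 4$, and $F$ has no trivial quotient. Every quotient line bundle of $F$ then has degree at least $\ell\geq 3a$. So $F$ is semistable, and $\gamma(F)\leq 3a-2<\Cliff(Y)$.
\end{remark}

\begin{remark}\label{covers}
Let $C\rightarrow Y$ be a double covering of the curve just constructed, with $g(C)$ arbitrarily large. By the Castelnuovo--Severi inequality, $C$ has gonality $2\ell$. So $\Cliff(C)\geq 2\ell-3\geq 12a-15$ by \cite{CM}. The pull-back of $F$ is semistable with $\gamma\leq 6a-2<12a-15$. Thus $(M_2)$ fails for curves of fixed gonality and unbounded genus. In particular, the rank $2$ criterion $g>(k-1)(2k-4)$ quoted in \cite{FO} Section 4 also needs a hypothesis that excludes coverings.
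\end{remark}

\section{Kernel bundles and nef classes on the square of a curve}

This section contains the proofs of Theorems \ref{castelnuovo} and \ref{sqrt}. In place of a single correspondence, we now test a kernel bundle on all curves in the square.

\begin{proof}[Proof of Theorem \ref{castelnuovo}]
Set $n:=\rk(E)$ and $V:=H^0(C,E)$. Note that $\mu>0$, since $\lambda(E)>1$. The kernel $M$ of the evaluation map $V\otimes \OO_C\rightarrow E$ is a subbundle of rank at least $(\lambda(E)-1)n$. By the semistability of $E$, its degree is at least $-n\mu$. Hence the first term $S\subset M$ of its Harder--Narasimhan filtration satisfies $-\sigma\leq \mu(S)\leq 0$. The bundle $Q:=(V\otimes \OO_C)/S$ is an extension of a subsheaf of $E$ by $M/S$, so $\mu_{\max}(Q)\leq \mu$.

Since $H^0(C,S)=0$, the map from $C$ to the Grassmannian of subspaces of $V$ defined by $S$ is not constant. Let $B$ be the normalization of its image, and let $e$ be the degree of $C\rightarrow B$. Then $S$ and $Q$ are pulled back from the tautological bundles $S_B$ and $Q_B$ on $B$. Consequently
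$$\mu_{\min}(S_B)\geq -\frac{\sigma}{e}\quad\mbox{ and }\quad \mu_{\max}(Q_B)\leq \frac{\mu}{e}.$$

On $B\times B$, the composition $p_1^*S_B\rightarrow V\otimes \OO_{B\times B}\rightarrow p_2^*Q_B$ is zero at $(x,y)$ exactly when $x$ and $y$ have the same image in the Grassmannian. It therefore induces a homomorphism
$$\rho:p_1^*S_B\longrightarrow p_2^*Q_B(-\Delta_B),$$
whose restriction to $\Delta_B$ is, up to sign, the differential of the map to the Grassmannian. This map is birational onto its image, so $\rho$ is zero at only finitely many points.

Let $F_i$ be the class of a fibre of $p_i$, and let $T\subset B\times B$ be any irreducible, possibly singular, curve. The pull-back of $\rho$ to the normalization of $T$ is non-zero. Comparing the minimal slope of its source with the maximal slope of its target, we obtain
$$-\frac{\sigma}{e}\,F_1\cdot T\leq \frac{\mu}{e}\,F_2\cdot T-\Delta_B\cdot T.$$
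In other words, the class $D:=\frac{\sigma}{e}F_1+\frac{\mu}{e}F_2-\Delta_B$ is nef. Intersecting it with $F_1$ and $F_2$ gives $e\leq \min\{\mu,\sigma\}$. Finally,
$$0\leq \frac12D^2=\Bigl(\frac{\mu}{e}-1\Bigr)\Bigl(\frac{\sigma}{e}-1\Bigr)-g(B),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sqrt}]
Let $E$ compute $\gamma:=\Cliff_n(C)$, and let $|A|$ be a pencil of minimal degree $k$. The interval
$$I:=\bigl[\sqrt g+1,\ (\sqrt g-1)^2\bigr]$$
has length $g-3\sqrt g$. For $g\geq 42$, this is at least $\frac{g+3}{2}\geq k$.

We first reduce to the case $\mu(E)\leq (\sqrt g-1)^2$. If the slope of $E$ is larger, there are $i,j>0$ such that both $E\otimes A^{-i}$ and $K_C\otimes E^{\vee}\otimes A^{-j}$ have slope in $I$. By Lemma \ref{concave}, one of these bundles, say $E'$, satisfies $\gamma(E')\leq \gamma<\sqrt g-1$. Then $\lambda(E')>2$, so $E'$ also computes $\Cliff_n(C)$, and we replace $E$ by $E'$.

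Put $\mu:=\mu(E)$. Since $\lambda(E)\geq 2$, we have
$$\mu-\gamma\geq 2\quad \mbox{ and }\quad \sigma=\frac{2\mu}{\mu-\gamma}\leq \mu.$$
Let $C\rightarrow B$ be the covering of degree $e$ given by Theorem \ref{castelnuovo}.

Suppose that $e=1$. Then $g\leq (\mu-1)(\sigma-1)\leq (\mu-1)^2$, so $\mu\in I$. The first of these inequalities can be rewritten as $\gamma(g+\mu-1)\geq \mu(g+1-\mu)$. On the other hand,
$$\mu(g+1-\mu)-(\sqrt g-1)(g+\mu-1)=\bigl(\mu-\sqrt g-1\bigr)\bigl((\sqrt g-1)^2-\mu\bigr)\geq 0.$$
Hence $\gamma\geq \sqrt g-1$, a contradiction. So $e\geq 2$.

If $B$ were rational, we would have $\sigma\geq e\geq k$. This would give $\gamma=\frac{\mu}{\sigma}(\sigma-2)\geq k-2\geq \Cliff(C)$, again a contradiction. We conclude that
$$1\leq g(B)\leq \frac{(\mu-2)(\sigma-2)}{4}=\frac{\gamma}{2}\Bigl(1+\frac{\gamma-2}{\mu-\gamma}\Bigr).$$
This forces $\gamma\geq 2$. Since $\mu-\gamma\geq 2$, it then gives $g(B)\leq \gamma^2/4$. In particular $1\leq g(B)<g$, so the Jacobian of $C$ is not simple.
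\end{proof}

\section{Rank $2$ bundles and nodal curves on $K3$ surfaces}

We now prove Theorem \ref{ranktwo}. By \cite{LN1} Theorem 5.2, a curve of Clifford index $k-2$ satisfies $(M_2)$ if it has no $\mathfrak g^4_d$ with $d<2k$. Combined with Pflueger's estimates \cite{P}, this criterion applies to general $k$-gonal curves down to genus roughly $5k/2$. To reach all gonalities, we specialize to the following curves.

\begin{proposition}\label{nodal}
Let $Z$ be a $K3$ surface with $\mathrm{Pic}(Z)=\mathbb Z\cdot H$, where $H$ is ample and $H^2=2p-2$. Let $\nu:C\rightarrow X$ be the normalization of a possibly singular curve $X\in |H|$, and assume that $C$ has genus $g\geq 4$. Then
$$\Cliff_2(C)\geq c:=g-1-\frac p2.$$
\end{proposition}
\begin{proof}
For a torsion free sheaf $\F$ on $Z$, put $s(\F):=\chi(\F)-\rk(\F)$. If $\F$ is slope stable with $c_1(\F)=-aH$, Mukai's inequality $\chi(\F,\F)\leq 2$, see \cite{Mu}, reads
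\begin{equation}\label{mukai}
\rk(\F)\cdot s(\F)\leq a^2(p-1)+1.
\end{equation}
Let $G$ be a bundle of rank $n$ on $C$ which is generated at the generic point by $V:=H^0(C,G)$. Set
$$\F_G:=\mathrm{Ker}\{V\otimes \OO_Z\rightarrow \nu_*G\}.$$
The image of this map is pure of dimension one and has finite colength in $\nu_*G$. Therefore $\F_G$ is locally free, with
$$\rk(\F_G)=h^0(C,G),\qquad c_1(\F_G)=-nH,\qquad s(\F_G)\geq h^1(C,G).$$
A reflexive subsheaf of $V\otimes \OO_Z$ of degree zero has the form $V'\otimes \OO_Z$. Since $H^0(Z,\F_G)=0$, every non-zero subsheaf of $\F_G$ has first Chern class $-aH$ with $a\geq 1$.

Let $L$ be a line bundle on $C$ with $h^0(L),h^1(L)\geq 2$. By the last remark $\F_L$ is stable, so $h^0(L)h^1(L)\leq p$ by (\ref{mukai}). Hence $h^0(L)+h^1(L)\leq 2+p/2$, and $\gamma(L)=g+1-h^0(L)-h^1(L)\geq c$.

Now let $E$ be semistable of rank $2$, with $\deg(E)\leq 2g-2$ and $r:=h^0(C,E)\geq 4$. Suppose first that $E$ has a line subbundle $L$ with $h^0(L)\geq 2$, and put $L':=E/L$. Since $\deg(L)\leq g-1$, we have $\gamma(L)\geq c$ and $\deg(L)\geq c+2$. If $h^0(L')\leq 1$, then $\gamma(L')\geq \deg(L')\geq \deg(L)$. If $h^1(L')\leq 1$, then $\gamma(L')\geq 2g-2-\deg(L')\geq \deg(L)$. So $\gamma(L')\geq c$ in every case, and $\gamma(E)\geq \frac12(\gamma(L)+\gamma(L'))\geq c$.

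From now on $E$ has no such subbundle. In particular it is generically generated by $V:=H^0(C,E)$. Since $\gamma(E)=g+1-\frac12(h^0(E)+h^1(E))$, we must show that
$$h^0(E)+h^1(E)\leq p+4.$$
As in \cite{PR} Lemma 3.9, the kernel of $\bigwedge^2V\rightarrow H^0(C,\det E)$ contains no non-zero decomposable tensor. So $2r-3\leq h^0(C,\det E)\leq g\leq p$, and $r-2\leq p/2$.

If $\F_E$ is stable, then $r\cdot h^1(E)\leq 4p-3$ by (\ref{mukai}). As $h^1(E)\geq r\geq 4$, we get $r+h^1(E)\leq 4+\frac14r\cdot h^1(E)<p+4$.

If $\F_E$ is not stable, it has a subsheaf with first Chern class $-H$ and rank at least $r/2$. Choose a saturated subsheaf $\F_1\subset \F_E$ with $c_1(\F_1)=-H$ and of maximal rank, and put $\F_2:=\F_E/\F_1$. Both sheaves have first Chern class $-H$, and by the maximality of $\F_1$ all their non-zero subsheaves have negative degree. So both are stable. Write $r_i:=\rk(\F_i)$, and note that $r_1\geq 2$.

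We claim that also $r_2\geq 2$. Otherwise $r_1=r-1$, and we consider the saturation of $\F_1$ in $V\otimes \OO_Z$. Its first Chern class is $-H$ or $0$. In the first case $(V\otimes \OO_Z)/\F_1$ is free of rank one at the generic point of $X$, so it cannot surject onto $\nu_*E$ there. In the second case the saturation is $V'\otimes \OO_Z$ with $\dim V'=r-1$. Its image in $\nu_*E$ is $(V'\otimes \OO_Z)/\F_1$, which has first Chern class $H$. Then $V'$ generates a rank one subsheaf of $E$, which we have excluded. This proves the claim.

Thus $2\leq r_i\leq r-2\leq p/2$ for $i=1,2$, and (\ref{mukai}) gives
$$h^0(E)+h^1(E)\leq \chi(\F_1)+\chi(\F_2)\leq \sum_{i=1}^2\Bigl(r_i+\frac{p}{r_i}\Bigr)\leq p+4,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
The case $g>4k-4$ is contained in \cite{LN1}, and the case $g=2k-3$ in \cite{BF}. So let $2k-2\leq g\leq 4k-4$, and set
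$$\delta:=g-2k+2,\qquad p:=g+\delta.$$
We use the following result of Ciliberto and Knutsen, \cite{CK} Theorem 0.1. Let $(Z,H)$ be a general primitively polarized $K3$ surface of genus $p\geq 3$. Then $|H|$ contains a $\delta$-nodal curve whose normalization, of genus $g=p-\delta$, carries a $\mathfrak g^1_k$, provided that
$$\delta\geq \alpha\bigl(g-(k-1)(\alpha+1)\bigr),\quad \mbox{ where } \alpha:=\Bigl\lfloor\frac{g}{2k-2}\Bigr\rfloor.$$
In our situation $\alpha=1$, or $\alpha=2$ and $g=4k-4$. In both cases the condition holds with equality. We may choose $Z$ with $\mathrm{Pic}(Z)=\mathbb Z\cdot H$. By Proposition \ref{nodal}, the normalization $[C_0]\in \cM^1_{g,k}$ satisfies $\Cliff_2(C_0)\geq g-1-p/2=k-2$.

Moduli spaces of semistable bundles are proper in families of smooth curves, and $h^0$ is upper semicontinuous. Only finitely many pairs $(\deg E,h^0(E))$ occur in the definition of $\Cliff_2$, so the locus in $\cM_g$ where $\Cliff_2<k-2$ is closed. It does not contain $[C_0]$, and $\cM^1_{g,k}$ is irreducible. A general $k$-gonal curve $C$ therefore satisfies $k-2\leq \Cliff_2(C)\leq \Cliff(C)\leq k-2$.
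\end{proof}

\end{document}
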